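\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\uc}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ta}{\theta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Lavaurs algorithm for symmetric polynomials]
{Lavaurs algorithm for symmetric\\ polynomials of arbitrary degree}
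\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lavaurs-type algorithms are known for unicritical polynomials and for odd
cubic polynomials. In both cases the symmetries of the polynomial act
transitively on its critical points. We treat all remaining polynomials with
this property, in particular $z^d+cz$ for every $d$. We prove a sharp Lavaurs
lemma for them, which says more than was known even in the cubic case, and
derive an algorithm for the co-periodic leaves of the parameter lamination.
We show that these leaves are dense in the lamination, and that each of them
is realized by two parameter rays landing at the same point.
\end{abstract}

\maketitle

\section{Introduction}

The circle $\uc=\R/\Z$ is identified with the boundary of the unit disk
$\D\subset\C$, and $\ol{xy}$ is the chord with endpoints $x,y\in\uc$. The
\emph{connectedness locus} of a family of complex polynomials is the set of
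parameters for which the Julia set is connected.

Thurston \cite{thu} modeled the quadratic connectedness locus by a
lamination, and Lavaurs \cite{lav} showed how to draw its periodic leaves one
period at a time. The algorithm rests on the Lavaurs lemma: two nested leaves
of equal period are separated by a leaf of smaller period. Bhattacharya, Blokh
and Schleicher \cite{bbs} extended this to $z^d+c$. Blokh, Oversteegen,
Selinger, Timorin and Vejandla \cite{b1,b2,b3} studied odd cubic polynomials.
They constructed the comajor lamination $C_sCL$ and proved that its
co-periodic leaves are dense. The main theorem of \cite{b2} is a Lavaurs lemma
for two co-periodic comajors of the same type (B or D) and block period.

Suppose that the affine maps commuting with a polynomial act transitively on
its critical points. These maps form a finite group of rotations, so the
polynomial is either unicritical or conjugate to
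\begin{equation}\label{e:fam}
P_\la(z)=d\int_0^z(w^m-\la^m)^k\,dw,\qquad m\ge2,\quad k\ge1,\quad d=mk+1 .
\end{equation}
The odd cubic family is the case $(m,k)=(2,1)$, and $k=1$ gives
$z^d-d\la^{d-1}z$. For all $m$ and $k$ we define a comajor lamination
$C_{m,k}L$ and prove the following. There are now $m$ types in place of B and
D, and each co-periodic comajor is the longest edge of a $(k+1)$-gon.

\begin{enumerate}
\item If two nested co-periodic comajors of block period $n$ have no comajor
of smaller block period between them, then their types differ, the inner one
is \emph{central}, and the outer one is not (Theorem \ref{t:main}). This
exceptional case does occur for all $m,k$.
\item The least block period between any two nested co-periodic comajors can
be read off from two kneading sequences (Corollary \ref{c:exact}).
\item An explicit algorithm produces all co-periodic comajors (Theorem
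\ref{t:alg}), and they are dense in $C_{m,k}L$ (Theorem \ref{t:dense}).
\item The two parameter rays of \eqref{e:fam} given by a co-periodic comajor
land at a common parabolic parameter (Theorem \ref{t:land}).
\end{enumerate}

For $(m,k)=(2,1)$, item (1) contains the main theorem of \cite{b2} and also
covers comajors of different types, while (2) computes the period that is only
bounded there. Parameter rays of the cubic family are studied in \cite{b3}.
We know of no earlier version of these results for $d>3$. We do not prove
that $C_{m,k}L$ is a monotone model of the whole connectedness locus, as
\cite{b3} does for $d=3$.

The proofs in Sections 2--5 are self-contained. Comajors, legality and block
periods are adapted from \cite{b1,b2}. The use of itineraries and kneading
sequences follows \cite{bk,sch}. Lemma \ref{l:trans} adapts an argument of
Thurston and Milnor \cite{thu,mil2}. Step 2 of Proposition \ref{p:poly} is
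modeled on the fact that a unicritical Hubbard tree has the critical value as
an endpoint \cite{dh}. Periodic gaps attached to a critical portrait, like the
one built in that proposition, appear in \cite{b2} and, in any degree, in
\cite{bot}. Section \ref{s:rays} uses the wake argument of \cite{mil2}; see
also \cite{ems}.

\section{Laminations: basic definitions}

Fix $m\ge2$, $k\ge1$ and $d=mk+1$. The maps $\si(x)=dx$ and
$\tau(x)=x+\frac1m$ of $\uc$ commute. They act on chords and polygons through
their vertices. The \emph{orbit} of an object consists of its images under
all $\tau^p\si^r$ with $r\ge0$. Arcs $(x,y)$ are positively oriented, and
$\|x-y\|$ is the distance in $\uc$, also called the length of $\ol{xy}$. A
\emph{hole} of a closed set in $\uc$ is a component of its complement. Two
chords \emph{cross} if their four endpoints are distinct and alternate. A
\emph{lamination} is a closed family of pairwise non-crossing chords that
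includes all points of $\uc$.

\subsection{Itineraries}

\begin{definition}[Critical polygons and pieces]
For $t\in\uc$ let $C_t=\{t+\frac id: 0\le i\le k\}$. The sets $\tau^pC_t$,
$p\in\Z/m\Z$, are the \emph{critical polygons} of $t$. They map to the points
of $V_t=\si(t)+\frac1m\Z$. The rest of $\uc$ splits into $d$ \emph{pieces}:
\[
S_{p,i}(t)=\tau^p\bigl(t+\tfrac{i-1}d,\,t+\tfrac id\bigr)\quad(1\le i\le k),
\qquad S_0(t)=\bigcup_p\tau^p\bigl(t+\tfrac kd,\,t+\tfrac1m\bigr).
\]
The \emph{labels} of these pieces are $(p,i)$ and $0$.
\end{definition}

Each arc of $S_0(t)$ has length $\frac1{md}$. The following facts are
immediate.
\begin{itemize}
\item[(P1)] Chords with endpoints in the closures of two different pieces do
not cross.
\item[(P2)] On a piece $S$, the map $\si$ is injective and preserves the
cyclic order. On $\ol S$, it identifies only the two ends of each hole of
$\ol S$.
\item[(P3)] An arc disjoint from $V_t$ lifts, in every piece, to an arc $d$
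times shorter. For $S_{p,i}(t)$ it is enough that the arc misses
$\tau^p\si(t)$.
\end{itemize}

A point $x$ is \emph{$t$-regular} if no $\si^r(x)$, $r\ge0$, is a vertex of a
critical polygon of $t$. Its \emph{$t$-itinerary} is then the sequence of
labels of the pieces containing $x,\si(x),\dots$. By (P1) and (P2), $\si$ is
injective and preserves the cyclic order on a set of points with a common
itinerary, and two such sets with different itineraries have disjoint convex
hulls.

\begin{lemma}\label{l:cross}
Let $\ell,\ell'$ be chords such that every image $\si^r(\ell)$ and
$\si^r(\ell')$, $r\ge0$, has both endpoints in the closure of one piece.
Suppose that $\si^r(\ell)$ and $\si^r(\ell')$ never share an endpoint, and
that some $\si^r(\ell)$ is an edge of a critical polygon. Then $\ell$ and
$\ell'$ are disjoint.
\end{lemma}

\begin{proof}
If they cross, then by (P1) they lie in the closure of the same piece, and by
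(P2) their images cross. This persists forever, although $\ell$ eventually
maps to a point.
\end{proof}

\subsection{Co-periodic angles}

\begin{definition}
An angle $t$ is \emph{co-periodic} if some vertex $x=t+\frac id$ of $C_t$ is
$\si$-periodic. Such a vertex is unique, and $i$ is the \emph{index} of $t$.
The \emph{block period} of $t$ is the least $n\ge1$ with $\si^n(x)=\tau^j(x)$
for some $j\in\Z/m\Z$. This $j$ is the \emph{type} of $t$.
\end{definition}

Thus the angles of type $j$ and block period $n$ are the solutions of
\begin{equation}\label{e:cop}
(d^n-1)\,t\equiv \tfrac jm+\tfrac id \pmod 1,\qquad 0\le i\le k,
\end{equation}
that do not solve such an equation with a smaller $n$.

For $r\ge1$ let $\nu_r(t)$ be the label of the piece of $t$ containing
$\si^r(t)$. Equivalently, it is the label of the piece of $0$ containing
$(d^r-1)t$. The function $\nu_r$ is defined and locally constant except at the
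finitely many co-periodic angles whose block period divides $r$. Its one-sided
limits $\nu_r(t\pm)$ exist everywhere. The \emph{kneading sequences} of $t$
are $\nu(t\pm)=(\nu_r(t\pm))_{r\ge1}$. If $t$ is co-periodic, both are
periodic. Otherwise both equal the $t$-itinerary $\nu(t)$ of $\si(t)$.

\section{Parameter lamination $C_{m,k}L$: preliminaries}

\subsection{Comajors}

Let $c=[a,b]$ be an arc with $0<b-a\le\frac1{md}$. We also regard it as the
chord $\ol{ab}$. Put
\[
H(c)=(a,b),\qquad \al=\si(a),\qquad \be=\si(b),\qquad \delta=d(b-a)\le\tfrac1m .
\]
The \emph{minor} of $c$ is $\mu=\ol{\al\be}$, and $H(\mu)=(\al,\be)$. The
\emph{majors} of $c$ are
\[
M_0=\ol{a\;(b+\tfrac kd)},\qquad
M_i=\ol{(a+\tfrac id)\;(b+\tfrac{i-1}d)}\quad(1\le i\le k).
\]
They all map to $\mu$. For $t\in H(c)$, the endpoints of $M_0$ lie in $S_0(t)$
and those of $M_i$ lie in $S_{0,i}(t)$. Objects belonging to a second arc $c'$
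carry primes. We write $c'\prec c$ if $c'\subset H(c)$.

Let $X_c$ be the set of points that are $t$-regular for all $t\in H(c)$, that
is, whose orbits avoid the open arcs $H(c)+\frac id$, $0\le i\le k$. It is
closed and invariant under $\si$ and $\tau$. It contains every $x$ such that
the orbit of $\si(x)$ avoids $H(\mu)$. On $X_c$ the $t$-itinerary does not
depend on $t\in H(c)$, and each of its symbols is locally constant. A
\emph{$c$-class} is the set of all points of $X_c$ with a given itinerary.

\begin{definition}[Comajor]\label{d:com}
The arc $c$ is a \emph{comajor} if
\begin{itemize}
\item[(L1)] no two chords in the orbit of $\mu$ cross, and
\item[(L2)] $\al$ and $\be$ belong to one $c$-class.
\end{itemize}
Their common itinerary is denoted by $\kappa(c)=(\kappa_r(c))_{r\ge1}$.
\end{definition}

\begin{remark}\label{r:cubic}
Condition (L2) says that the orbit of $\mu$ misses the interior of the convex
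hull of the majors. For $(m,k)=(2,1)$, Definition \ref{d:com} is therefore the
legality condition of \cite{b1} for the chord $c+\frac23$. By \cite[Lemma
5.9]{b1}, legal pairs are exactly the comajor pairs of cubic symmetric
laminations. So our comajors, rotated by $\frac23$, are the non-degenerate
leaves of $C_sCL$. Types $0$ and $1$ are the types D and B of \cite{b2}, and
the block periods agree.
\end{remark}

\begin{lemma}\label{l:length}
If $x,y$ belong to one $c$-class, then
$\|\si^r(x)-\si^r(y)\|\ge\min(\delta,\|x-y\|)$ for all $r$. Every $c$-class is
finite.
\end{lemma}

\begin{proof}
Suppose that $\|\si(x)-\si(y)\|<\delta$. The short closed arc joining $\si(x)$
and $\si(y)$ cannot cover $H(\mu)$ modulo $\frac1m$, so it misses $V_t$ for
some $t\in H(c)$. By (P2) and (P3), $\|x-y\|=\|\si(x)-\si(y)\|/d$. By
induction, $\|\si^r(x)-\si^r(y)\|<\delta$ implies
$\|x-y\|=d^{-r}\|\si^r(x)-\si^r(y)\|$. This gives the inequality.

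Now take $q>1/\delta$ points of one class. For each $r$, two of their
$\si^r$-images are closer than $\delta$, so two of the $q$ points are closer
than $d^{-r}$. This is impossible for large $r$.
\end{proof}

\begin{lemma}\label{l:basic}
Let $c=[a,b]$ be a comajor.
\begin{enumerate}
\item The orbits of $\al$ and $\be$ avoid $H(\mu)$.
\item $\kappa(c)=\nu(a-)=\nu(b+)$.
\item If $\kappa(c)$ is periodic, then $a$ is co-periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (L1), a chord of the orbit of $\mu$ with an endpoint in $H(\mu)$ is
shorter than $\mu$. This contradicts Lemma \ref{l:length}.

(2) Both $\kappa_r(c)$ and $\nu_r(a-)$ are the label of the piece of $0$
containing $\si^r(a)-a-\eps$ for small $\eps>0$. The same argument works at
$b$.

(3) An iterate of $\si$ maps the finite class of $\al$ injectively into
itself, so $\al$ and $\be$ are periodic. Their periodic preimages lie in one
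piece, at distance at least $\delta$. If this piece were $S_{p,i}$ with
$p\ne0$, the distance would be $\delta/d$ by (P3). Hence the piece contains
the endpoints of a major, and by (P2) this major has periodic endpoints.
\end{proof}

\begin{lemma}\label{l:trans}
Let $E$ be a $c$-class with periodic itinerary and at least three points. Then
any point of $E$ is taken to any other by a map $\tau^p\si^r$ that preserves
$E$ and its cyclic order.
\end{lemma}

\begin{proof}
By Lemma \ref{l:length}, the sets $\tau^p\si^r(E)$ form a finite family of
finite classes, and $\si$ and $\tau$ act on their union bijectively. They
generate a finite group that preserves the cyclic order in each class, and so
acts on the holes of the classes. It suffices to show that the action on holes
is transitive.

Fix an irrational $t\in H(c)$ and put $\ta=\si(t)$. By (P3), a hole missing
$V_t$ has a shorter hole in its orbit. So every orbit of holes has a shortest
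member containing $\ta$. Let $K_1\ni\ta$ be a shortest hole of all, and let
$E_1$ be its class. Suppose that there is another orbit. Let $K_2\ni\ta$ be a
shortest hole outside the orbit of $K_1$. Its class is not $E_1$, so either
$E_1\subset K_2$ or $\ol{K_2}\subset K_1$. The latter is excluded by length.

Hence all holes of $E_1$ but one are shorter than $K_2$, and thus lie in the
orbit of $K_1$. Every orbit contains a hole of $E_1$, so the remaining hole is
the only hole of $E_1$ in its orbit. It is therefore fixed by the stabilizer
of $E_1$, which must then act trivially on $E_1$. So no two holes of $E_1$ lie
in one orbit. But at least two of them lie in the orbit of $K_1$, a
contradiction.
\end{proof}

\subsection{Co-periodic comajors}

\begin{proposition}\label{p:poly}
With each co-periodic angle $t$, of block period $n$ and type $j$, one can
associate a set $\Delta(t)=\{t_0<\dots<t_k\}$ containing $t$ so that the
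following holds.
\begin{enumerate}
\item The arc $c(t)=[t_0,t_k]$ is a comajor.
\item Each $t_s$ is co-periodic of block period $n$ and type $j$. Its index
$i(s)$ satisfies $i(s)\equiv i(0)+s \pmod{k+1}$, and
$\si^{n-1}(\mu)=\tau^j(M_{i(0)})$.
\item $\Delta(t_s)=\Delta(t)$ for every $s$.
\item Let $c'$ be any comajor. If $t\in H(c')$, then $c(t)\subset c'$. If $t$
is an endpoint of $c'$, then $c(t)=c'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\ta=\si(t)$ and $h=\tau^{-j}\si^n$. The orbit $O$ of $\ta$ consists of
the $mn$ distinct points $\tau^p\si^r(\ta)$, $0\le r<n$. It contains $V_t$, is
permuted by $\si$, and is fixed pointwise by $h$. For $1\le r<n$ let $T_r$ be
the piece of $t$ containing $\si^{r-1}(\ta)$. Let $J$ be the largest open arc
with $J\cap O=\{\ta\}$. We regard $J$ as a real subinterval of
$(\ta-\frac1m,\ta+\frac1m)$.

\smallskip\noindent\emph{Step 1: inverse branches of $h$.}
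For $0\le i\le k$ and $z\in \ol J$ put
$\psi_i(z)=\tau^j\bigl(t+\frac{i+z-\ta}d\bigr)$, so that
$\tau^{-j}\si\psi_i(z)=z$. Lift the arc $\psi_i(J)$ successively to
$T_{n-1},\dots,T_1$. This is possible by (P3). Indeed, the arc to be lifted to
$T_r$ is mapped onto $J$ by $\tau^{-j}\si^{n-r}$, so it can meet $O$ only at
$\si^r(\ta)\notin V_t$. We obtain affine maps $\phi_i$ of slope $d^{-n}$ with
$h\phi_i=\mathrm{id}$. For $z\in J$ they are characterized by
\begin{equation}\label{e:phi}
\si^{r-1}\phi_i(z)\in T_r\quad(1\le r<n),\qquad \si^{n-1}\phi_i(z)=\psi_i(z).
\end{equation}
The arcs $\phi_i(J)$ are disjoint, are cyclically ordered by $i$, and meet $O$
at most in $\ta$. If $i$ is the index of $t$, then $\phi_i(\ta)=\ta$.

\smallskip\noindent\emph{Step 2: $\phi_i(J)\subset J$ for all $i$.}
Let $\Pi=\{\phi_0(\ta),\dots,\phi_k(\ta)\}$. For $y=\tau^p\si^r(\ta)$ with
$0\le r<n$, let $\Pi_y=\tau^p\si^r(\Pi)$. Then $h(\Pi_y)=\{y\}$ and
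$\Pi_y\cap O=\{y\}$. The set $\Pi_y$ lies in a piece if $r<n-1$, and is a
critical polygon if $r=n-1$. By Lemma \ref{l:cross}, the sets $\Pi_y$ have
pairwise disjoint convex hulls. Hence one of them has all the others in a
single hole.

Call $y$ \emph{interior} if $O$ meets two holes of $\Pi_y$. We have just seen
that some $y$ is not interior. Suppose that $y$ is interior and $r<n-1$, and
let $S$ be the piece containing $\Pi_y$. A hole of $\Pi_y$ that meets $O$
contains a point of $O\cap S$ or a boundary point of $S$. Either point maps
into $O$ and, by (P2), into the corresponding hole of $\Pi_{\si(y)}$. So
$\si(y)$ is interior too.

Thus, if $\ta$ were interior, then by symmetry all points of $O$ would be.
Therefore $O\sm\{\ta\}$ lies in one hole of $\Pi$, which gives $\Pi\subset J$.
Each arc $\phi_i(J)$ meets $J$ and misses $O\sm\{\ta\}$, so it lies in $J$.

\smallskip
List the indices as $i(0),\dots,i(k)$ in the order in which the arcs
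$\phi_i(J)$ occur in $J$. Then $i(s)\equiv i(0)+s\pmod{k+1}$. Let
$\ta_s\in\ol J$ be the fixed point of the contraction $\phi_{i(s)}$. Then
$\ta_0<\dots<\ta_k$, and $\ta$ is one of these points. Put
\[
I=(\ta_0,\ta_k),\qquad t_s=t+(\ta_s-\ta)/d,\qquad c=[t_0,t_k].
\]

\smallskip\noindent\emph{Step 3: the orbits of the $\ta_s$.}
Take the $k$ chords joining consecutive points of $\Pi$ in $J$. Let $\Gamma$
be the union of these chords and their images under all compositions of the
$\phi_i$. Since $\ta\in\Pi$, the set $\Gamma$ is path connected. Its vertices
lie in $J\cap\ol I$. Let $\Lambda$ be the closure of the set of vertices. It
is invariant under every $\phi_i$, and each $\ta_s$ is a limit of points of
$\Lambda\cap I$.

By induction, $\ta$ never lies strictly between the endpoints of a chord $e$
of $\Gamma$. Hence $\psi_i(e)$ lies on one side of a critical vertex, within
distance $\frac1{md}$ of it, and so in the closure of a piece. Together with
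\eqref{e:phi}, this shows that every image of a chord of $\Gamma$ has its
endpoints in the closure of one piece. Moreover, some image is an edge of a
critical polygon.

Let $y=\tau^p\si^r(\ta)\ne\ta$ with $0\le r<n$. Let $\Gamma_y$ be the union of
the $\tau^p\si^r$-images of the chords of $\Gamma$. It is path connected and
contains $y$. High iterates of $h$ send its vertices to $y$, and those of
$\Gamma$ to $\ta$. By Lemma \ref{l:cross}, $\Gamma\cap\Gamma_y=\emptyset$.

If $\Gamma_y$ had a vertex $z\in I$, we could choose vertices $z'<z<z''$ of
$\Gamma$. Since $y\notin J\supset[z',z'']$, a path from $z$ to $y$ in
$\Gamma_y$ would meet a path from $z'$ to $z''$ in $\Gamma$. So there is no
such vertex, and passing to limits gives
\begin{equation}\label{e:avoid}
\tau^p\si^r(\Lambda)\cap I=\emptyset\qquad\text{for }0\le r<n,\ (p,r)\ne(0,0).
\end{equation}

\smallskip\noindent\emph{Step 4: claims \textup{(1)--(3)}.}
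By \eqref{e:avoid}, the orbits of $\ta_0$ and $\ta_k$ avoid $I$. Hence
$|I|\le\frac1m$, the minor of $c$ is $\mu=\ol{\ta_0\ta_k}$, and
$\ta_0,\ta_k\in X_c$.

For $1\le r<n$, the arc $\si^r\phi_i(I)$ is shorter than $I$ and has its
endpoints in $\si^r(\Lambda)$. By \eqref{e:avoid} it misses every $\tau^p(I)$.
So the open arc $\si^{r-1}\phi_i(I)$ misses the critical polygons of every
$t'\in c$. Consequently,
\begin{equation}\label{e:same}
\si^{r-1}\phi_i(I)\ \text{lies in the piece of $t'$ labeled $\nu_r(t)$,
for all $t'\in c$.}
\end{equation}
Thus the itineraries of $\ta_0$ and $\ta_k$ in $X_c$ share their first $n-1$
symbols. Next, \eqref{e:phi} and continuity give
\[
\si^n(t_s)=\si^{n-1}(\ta_s)=\tau^j\bigl(t_s+i(s)/d\bigr).
\]
Hence $\si^{n-1}(\mu)=\tau^j(M_{i(0)})$. Since $h$ fixes $\ta_0$ and $\ta_k$,
(L2) follows. If two chords in the orbit of $\mu$ crossed, all their images
would cross. Some $\tau^p\si^r$ takes one of them to $\mu$, and the other
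would then have an endpoint in $I$. This proves (L1) and (1).

If $t_s$ had block period $r<n$, some $\tau^p\si^r$ would fix $\ta_s$. It
would then map the points of $\Lambda\cap I$ near $\ta_s$ into $I$, against
\eqref{e:avoid}. This proves (2).

Now repeat the construction starting from $t_s$. By \eqref{e:avoid}, the new
arc $J$ contains $I$. The maps $\psi_i$ are unchanged, and by \eqref{e:same}
so are the labels of the $T_r$. By \eqref{e:phi} and \eqref{e:same}, the new
maps $\phi_i$ agree with the old ones on $I$. So they have the same fixed
points, and (3) holds.

\smallskip\noindent\emph{Step 5: claim \textup{(4)}.}
Let $t\in H(c')$. The endpoints of $\mu'$ are $t$-regular with a common
itinerary, so $\mu'$ misses $\Gamma$ by Lemma \ref{l:cross}. As
$\ta\in H(\mu')$, all vertices of $\Gamma$ lie in $H(\mu')$. Hence
$I\subset H(\mu')$ and $c\subset c'$.

Finally, let $t=a'$; the case $t=b'$ is the mirror image. Then $\ta=\al'$, and
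$H(\mu')\subset J$ by Lemma \ref{l:basic}(1). The map $h$ fixes $\ta$ and
preserves the cyclic order on its finite $c'$-class, so it fixes $\be'$.

Let $i$ be the index of $t$, and let $i'\equiv i-1\pmod{k+1}$. The point
$\si^{n-1}(\ta)$ is an endpoint of $\tau^j(M_i')$. By (L2) and (P2),
$\si^{n-1}(\be')$ is the other endpoint, namely $\psi_{i'}(\be')$. For $r<n$
we have $\kappa_r(c')=\nu_r(t)$ by Lemma \ref{l:basic}(2). Hence
$\si^{r-1}(\be'-\eps)\in T_r$ for small $\eps>0$. By \eqref{e:phi},
$\phi_{i'}(\be'-d^n\eps)=\be'-\eps$, so $\be'$ is the fixed point of
$\phi_{i'}$.

Thus $\al'=\ta_s$ and $\be'=\ta_{s'}$, where $s<s'$ and
$s'-s\equiv-1\pmod{k+1}$. This forces $s=0$ and $s'=k$.
\end{proof}

\begin{definition}
The comajors $c=c(t)$ are called \emph{co-periodic}. By Proposition
\ref{p:poly}(4), they are the comajors with a co-periodic endpoint. The
\emph{polygon} of $c$ is $\Delta(c)=\Delta(t)$, and its \emph{inner holes} are
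the arcs $(t_s,t_{s+1})$. The block period, type and index of $c$ are those of
$t_0$. We call $c$ \emph{central} if its index is $0$, that is, if its
periodic major is $M_0$.
\end{definition}

In the cubic case, $c$ is central exactly when its periodic major is longer
than $\frac13$.

\begin{corollary}\label{c:tri}
Let $c\ne c'$ be comajors, with $c'$ co-periodic. Then either
$c\cap c'=\emptyset$, or $c'\prec c$, or $c$ lies in an inner hole of
$\Delta(c')$. In particular, the polygons of distinct co-periodic comajors
have disjoint convex hulls.
\end{corollary}

\begin{proof}
If $c$ contains a vertex of $\Delta(c')$, then $c'\prec c$ by Proposition
\ref{p:poly}(3),(4). Otherwise $c$ lies in a hole of $\Delta(c')$. For the
last claim, apply the first one in both orders.
\end{proof}

\begin{example}\label{x:zero}
For $t=0$ we have $\phi_i(z)=(z+i)/d$. Hence $t_s=\frac s{d(d-1)}$ and
$c(0)=[0,\frac1{md}]$. This comajor has the largest possible length, so by
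Corollary \ref{c:tri} no other comajor contains $0$.
\end{example}

\begin{lemma}\label{l:knead}
Let $(x,y)$ be an arc and $r\ge1$. Suppose that every co-periodic comajor of
block period at most $r$ whose polygon has a vertex in $(x,y)$ contains
neither $x$ nor $y$. Then $\nu_r(x+)=\nu_r(y-)$.
\end{lemma}

\begin{proof}
These finitely many comajors lie in $(x,y)$, and the maximal ones are
disjoint. Off their union, $\nu_r$ is locally constant on $(x,y)$. Across each
maximal comajor $[a,b]$ we have $\nu_r(a-)=\nu_r(b+)$ by Lemma
\ref{l:basic}(2).
\end{proof}

\section{Density of hyperbolicity}

The next theorem is the combinatorial form of the Fatou conjecture. The cubic
case is proved in \cite{b2} and the unicritical case in \cite{bbs}.

\begin{theorem}\label{t:dense}
Every comajor is a limit of co-periodic comajors.
\end{theorem}

\begin{proof}
Suppose that $c=[a,b]$ is not such a limit; in particular, it is not
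co-periodic. By Lemma \ref{l:basic}, $\kappa=\kappa(c)=\nu(a)=\nu(b)$ is not
periodic. Let $E$ be the $c$-class of $\al$ and $\be$. We will find points of
$E$ on both sides of $\mu$.

\smallskip\noindent\emph{A point of $E$ in $H(\mu)$.}
The arcs $H(c')$, for co-periodic $c'\prec c$, are pairwise nested or
disjoint. If they covered $H(c)$, each compact subarc of $H(c)$ would lie in
one of them, and $c$ would be their limit. So some $u\in H(c)$ lies in none of
them.

If $u$ is co-periodic, it is an endpoint of $c(u)\prec c$. Apply Lemma
\ref{l:knead} to $(a,u)$ if $u$ is the left endpoint, and to $(u,b)$ if it is
the right one. This gives $\kappa=\nu(u-)$ or $\kappa=\nu(u+)$, which is
impossible because these sequences are periodic. So $u$ is not co-periodic,
and the same lemma gives $\nu(u)=\kappa$. Thus $\ta=\si(u)\in H(\mu)$ has
$u$-itinerary $\kappa$.

Suppose that $g(\ta)\in H(\mu)$ for some $g=\tau^p\si^r$ with $r\ge1$. Since
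$g(\al)\notin H(\mu)$, the chord $\ol{g(\ta)g(\al)}$ meets $\mu$. So $g(\al)$
has itinerary $\kappa$. Then so does $g^m(\al)=\si^{rm}(\al)$, and $\kappa$ is
periodic, a contradiction. Hence $\ta\in X_c$, and so $\ta\in E$.

\smallskip\noindent\emph{A point of $E$ outside $\ol{H(\mu)}$.}
The co-periodic comajors $c'$ with $c\prec c'$ form a chain $\mathcal H$. If
$\mathcal H$ is empty, Lemma \ref{l:knead} applies to $(b,1)$ by Example
\ref{x:zero}, and gives $\kappa=\nu(0-)=000\ldots$. If $\mathcal H$ has a
smallest element, let $(x,y)$ be the inner hole of its polygon that contains
$c$. Then Lemma \ref{l:knead} applies to $(x,a)$ and gives $\kappa=\nu(x+)$.
In both cases $\kappa$ is periodic, which is false.

So $\mathcal H$ has a decreasing cofinal sequence $c_q=[a_q,b_q]$. By
assumption, its limit $[a_*,b_*]$ strictly contains $c$. Fix $r$. For large
$q$, every element of $\mathcal H$ of block period at most $r$ strictly
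contains $c_q$. Lemma \ref{l:knead} for $(a_q,a)$ then gives
$\kappa_r(c_q)=\nu_r(a_q-)=\nu_r(a_q+)=\kappa_r$. The points $\si(a_q)$ and
$\si(b_q)$ lie in $X_{c_q}\subset X_c$. Hence their limits $\si(a_*)$ and
$\si(b_*)$ lie in $E$. At least one of them is outside $\ol{H(\mu)}$.

\smallskip
By Lemma \ref{l:length}, the $\si^r$-images of a triangle with vertices in $E$
have sides, and hence areas, bounded away from zero. So two of them intersect,
and $\kappa$ is eventually periodic. Therefore some $\si^N(E)$ lies in a class
$E'$ with periodic itinerary, and $E'$ has points on both sides of
$\si^N(\mu)$. By Lemma \ref{l:trans}, some $g=\tau^p\si^r$ moves each point of
$E'$ to the next one. Then $g\si^N(\mu)$ crosses $\si^N(\mu)$, contrary to
(L1).
\end{proof}

\begin{corollary}
The comajors, together with the points of $\uc$, form a lamination. We denote
it by $C_{m,k}L$.
\end{corollary}

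\begin{proof}
Comajors do not cross, by Theorem \ref{t:dense} and Corollary \ref{c:tri}.
Suppose that comajors $c_q$ converge to a non-degenerate arc $c$. Condition
(L1) passes to the limit because crossing is an open condition. The orbits of
$\al_q$ and $\be_q$ avoid the arcs $H(c_q)+\frac id$, so $\al,\be\in X_c$. For
a fixed $t\in H(c)$, the $t$-itineraries of $\al_q$ and $\be_q$ converge to
those of $\al$ and $\be$. This gives (L2).
\end{proof}

\section{L-algorithm}

\subsection{The Lavaurs lemma}

A comajor $c''$ is \emph{between} $c'$ and $c$ if $c'\prec c''\prec c$. The
following is the main theorem of the paper.

\begin{theorem}\label{t:main}
Let $c'\prec c$ be co-periodic comajors of the same block period $n$. Suppose
that no co-periodic comajor of block period less than $n$ is between them.
Then $c$ and $c'$ have different types, $c'$ is central, and $c$ is not
central.
\end{theorem}

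\begin{proof}
Let $j,j'$ be the types and $i,i'$ the indices of $c,c'$. For $r<n$, Lemma
\ref{l:knead} applies to $(a,a')$ by Corollary \ref{c:tri} and the hypothesis.
It gives
\[
\kappa_r(c)=\nu_r(a-)=\nu_r(a+)=\nu_r(a'-)=\kappa_r(c').
\]
Fix $t\in H(c')$. The points $\al,\al',\be',\be$ lie in $X_{c'}$ in this
cyclic order, and they share the first $n-1$ symbols of their itineraries. So
$\si^{n-1}$ preserves their cyclic order. Hence
\[
A'=\bigl(\si^{n-1}(\al'),\si^{n-1}(\be')\bigr)\ \subset\
A=\bigl(\si^{n-1}(\al),\si^{n-1}(\be)\bigr).
\]
By Proposition \ref{p:poly}(2), the ends of $A$ are those of $\tau^j(M_i)$. If
$i=0$, then $A=\tau^j(a,b+\frac kd)$ contains $\tau^jC_t$ and all the pieces
$S_{j,1}(t),\dots,S_{j,k}(t)$, and it meets no other critical polygon. If
$i\ne0$, then $\uc\sm A$ is a subarc of $S_{j,i}(t)$, so $A$ contains all
critical polygons. The same description applies to $A'$. The inclusion
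$A'\subset A$ leaves three cases.
\begin{enumerate}
\item[(a)] $i=0$. Then $i'=0$ and $j'=j$.
\item[(b)] $i\ne0$ and $i'\ne0$. Then $S_{j,i}(t)$ meets $S_{j',i'}(t)$, so
$(j,i)=(j',i')$.
\item[(c)] $i\ne0$ and $i'=0$. Then $A$ contains $S_{j',i}(t)$ but not
$S_{j,i}(t)$, so $j\ne j'$.
\end{enumerate}

In cases (a) and (b), the four points share their first $n$ symbols and are
all fixed by $\tau^{-j}\si^n$. So they lie in one $c'$-class, whose itinerary
is periodic. By Lemma \ref{l:trans}, $\al'$ is in the orbit of $\al$. As
$\al'\in H(\mu)$, this contradicts Lemma \ref{l:basic}(1). Only case (c)
remains.
\end{proof}

\begin{corollary}\label{c:lav}
Let $c'\prec c$ be co-periodic comajors of block period $n$. There is a
co-periodic comajor of smaller block period between them in each of these
cases:
\begin{enumerate}
\item $c$ and $c'$ have the same type;
\item $c$ is central, or $c'$ is not;
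\item a third co-periodic comajor of block period $n$ is between them.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (3) needs a comment. If the conclusion failed, the middle comajor would
be both central and not central.
\end{proof}

By Remark \ref{r:cubic}, case (1) with $(m,k)=(2,1)$ is the main theorem of
\cite{b2}. We can also determine the least block period exactly.

\begin{corollary}\label{c:exact}
Let $c'\prec c$ be co-periodic comajors of any block periods, and let $x$ be
the last vertex of $\Delta(c)$ before $a'$. The least block period $N$ of a
co-periodic comajor between $c'$ and $c$ equals the least $r$ with
$\nu_r(x+)\ne\nu_r(a'-)$. Here the minimum of the empty set is $\infty$.
\end{corollary}

\begin{proof}
For $r<N$ the two symbols agree by Lemma \ref{l:knead}. Let $N<\infty$. By
Corollary \ref{c:lav}, the comajors of block period $N$ between $c'$ and $c$
are either a single $c_1$ or a pair $c_2\prec c_1$.

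Move along $(x,a')$. By Lemma \ref{l:knead}, the net change of $\nu_N$ comes
only from the vertices of $\Delta(c_1)$ and $\Delta(c_2)$. Consider such a
polygon, of type $j$. Just before its vertex of index $i$, the symbol $\nu_N$
is the label of the piece containing $\tau^j(M_i)$. Just after, it is the
label of the piece containing $\tau^j(M_{i+1})$, with indices modulo $k+1$.

We pass between $1$ and $k$ vertices of each polygon, with consecutive
indices. So if there is only $c_1$, the symbol changes. If there are two
comajors, then by Theorem \ref{t:main} their types $j_1,j_2$ differ, $c_1$ is
not central, and $c_2$ is central. The first symbol is then of the form
$(j_1,\cdot)$ and the last is of the form $(j_2,\cdot)$, so they differ.
\end{proof}

\subsection{The description of the L-algorithm}

Start with the empty picture. At step $n=1,2,\dots$, the polygons of steps
$1,\dots,n-1$ have been drawn. Let $\mathcal F_{n-1}$ be the union of their
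convex hulls. For each component $U$ of $\ol\D\sm\mathcal F_{n-1}$ and each
type $j\in\Z/m\Z$, do the following.
\begin{enumerate}
\item Using \eqref{e:cop}, list the angles of block period $n$ and type $j$
that lie in $U$, in increasing order in $[0,1)$.
\item Cut the list into consecutive groups of $k+1$ angles.
\item Draw the polygon spanned by each group, and mark the chord joining its
first and last angles.
\end{enumerate}

\begin{theorem}\label{t:alg}
Every list has length divisible by $k+1$. The polygons drawn at step $n$ are
exactly the polygons of the co-periodic comajors of block period $n$, and the
marked chords are these comajors. The closure of the family of marked chords,
together with the points of $\uc$, is $C_{m,k}L$.
\end{theorem}

\begin{proof}
Use induction on $n$. By Proposition \ref{p:poly}, the angles of block period
$n$ and type $j$ are partitioned into polygons $\Delta(c)$ with $k+1$
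vertices. By Corollary \ref{c:tri}, each of these polygons lies in a single
component $U$. By Example \ref{x:zero}, each $c$ is a subinterval of $[0,1)$.

Two such comajors with polygons in the same $U$ cannot be nested. Otherwise
Corollary \ref{c:lav}(1) would give a chord of $\mathcal F_{n-1}$ separating
them. So they are disjoint intervals, and their polygons are consecutive
groups of the list. The last claim follows from Theorem \ref{t:dense}.
\end{proof}

\begin{example}[Sharpness]
The inner hole $(0,\frac1{d(d-1)})$ of $\Delta(0)$ contains no angle of block
period $1$. By \eqref{e:cop} and Theorem \ref{t:alg}, the comajors of block
period $2$ in it are
\[
c_0=\frac1{d^2-1}\Bigl[\frac1d,\,1\Bigr],\qquad
c_j=\frac1{d^2-1}\Bigl[\frac jm,\,\frac jm+\frac kd\Bigr]\quad(1\le j<m),
\]
where $c_j$ has type $j$. For $j\ge1$ we have $c_j\prec c_0$, with no comajor
of block period $1$ between them. So the exceptional case of Theorem
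\ref{t:main} occurs for all $m$ and $k$, and the algorithm cannot ignore
types. For $m=k=2$ the two polygons are
$\{\frac1{120},\frac2{120},\frac5{120}\}$ and
$\{\frac5{240},\frac7{240},\frac9{240}\}$.
\end{example}

\section{Parameter rays}\label{s:rays}

We now return to the family \eqref{e:fam}. Let $\M$ be its connectedness locus
and $G_\la$ the Green function of $P_\la$. An external ray is \emph{smooth} if
it does not run into a critical or precritical point. We use the standard
properties of Green functions and B\"ottcher coordinates, and two classical
facts about monic polynomials.
\begin{itemize}
\item[(R1)] If the Julia set is connected, every (pre)periodic ray lands. A ray
fixed by $P^N$ lands at a fixed point of $P^N$ that is repelling or has
multiplier $1$ \cite[\S\S16, 18]{mil1}.
\item[(R2)] Suppose that a smooth (pre)periodic ray lands at a point whose
forward orbit avoids the critical points and ends in a repelling cycle. Then,
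for nearby polynomials, the ray with the same angle is smooth, lands at the
analytic continuation of this point, and has closure depending continuously on
the polynomial (\cite[Expos\'e VIII]{dh}, \cite[Appendix B]{gm}).
\end{itemize}

Let $\la\notin\M$. All critical points escape at the same rate, and $k+1$ rays
run into $\la$. Their angles form a set $B$ with a single $\si$-image. The
sets $\tau^p(B)$ belong to different critical points, so they have disjoint
convex hulls. Hence $B$ lies in an arc shorter than $\frac1m<\frac{k+1}d$, and
therefore $B=C_t$ for a unique $t$. Put
\[
\Psi(\la)=\exp\bigl(G_\la(\la)+2\pi\sqrt{-1}\,t\bigr).
\]
This is a continuous $d$-th root of the B\"ottcher coordinate of $P_\la(\la)$,
so it is holomorphic. We have $|\Psi|\to1$ at $\partial\M$. Since
$P_\la(\la w)=\la^dP_1(w)$ and $P_1(1)\ne0$, we also have
$G_\la(\la)=\log|\la|+O(1)$ at infinity. Thus
$\Psi:\C\sm\M\to\C\sm\ol\D$ is proper of degree one, hence a conformal
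isomorphism. The \emph{parameter ray} $R_t$ is the preimage of the radial ray
of angle $t$.

For $\la\in R_t$, the set $\{G_\la<G_\la(\la)\}$ consists of $d$ disks, one
for each piece of $t$. Each maps conformally onto a single disk that compactly
contains them all. By the Schwarz lemma, all cycles are repelling, and a point
of the Julia set is determined by the sequence of disks it visits. So rays
with $t$-regular angles are smooth and land, and those with a common
itinerary land together.

\begin{theorem}\label{t:land}
If $c=[a,b]$ is a co-periodic comajor, then $R_a$ and $R_b$ land at the same
parameter $\la_0$, and $P_{\la_0}$ has a parabolic cycle.
\end{theorem}

\begin{proof}
Let $N$ be a common period of $\al$ and $\be$, and let $Y\subset X_c$ be the
set of endpoints of the majors. Let $Z$ be the set of $\la$ for which $P_\la^N$
has a fixed point of multiplier $1$ or fixes $P_\la(\la)$. It is algebraic and
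contained in $\M$, hence finite. Let $T$ be the finite set of $t$ for which
some point of $Y$ is not $t$-regular. It contains $a$ and $b$ and misses
$H(c)$. Put
\[
\Omega=\C\sm\Bigl(Z\cup\bigcup_{t\in T}R_t\Bigr).
\]

For $\la\in\Omega$, the rays with angles in $Y$ satisfy the hypotheses of
(R2). Outside $\M$ this follows from the preceding paragraph. In $\M$ it
follows from (R1), symmetry and the definition of $Z$. For $\la\in R_t$ with
$t\in T$, one of these rays is not smooth. Hence $\Omega$ is open. So each
$R_t$ with $t\in T$ can accumulate only in $Z$, and therefore lands.

Let $W$ be the set of $\la\in\Omega$ with the following property. For each
major, the two rays at its endpoints land together, and the critical point
$\la$ lies on the side of the resulting curve that contains the angles of
$H(c)$ at infinity. By (R2), $W$ is open and closed in $\Omega$.

We claim that a point $\la\in R_t\cap\Omega$ lies in $W$ if and only if
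$t\in H(c)$. If $t\in H(c)$, the endpoints of each major have a common
itinerary, and the ray of angle $t$ runs into $\la$; so $\la\in W$.
Conversely, if $\la\in W$, then the $k+1$ rays running into $\la$ miss the
curves. Hence $C_t\subset\bigcup_{i=0}^k(H(c)+\frac id)$, which forces
$t\in H(c)$.

It follows that $\partial W\subset Z\cup R_a\cup R_b$. If $R_a$ and $R_b$
landed at different points, the complement of $Z\cup R_a\cup R_b$ would be
connected. But this complement meets both $W$ and $\C\sm W$. So the two rays
land at one point $\la_0$.

Finally, consider the dynamical ray at the periodic vertex of $C_a$. It is not
smooth for $\la\in R_a$. By (R2) it cannot land at a repelling point of
$P_{\la_0}$, so by (R1) it lands at a parabolic point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bk} C.~Bandt, K.~Keller, \emph{Symbolic dynamics for angle-doubling
on the circle II. Symbolic description of the abstract Mandelbrot set},
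Nonlinearity \textbf{6} (1993), 377--392.

\bibitem{bbs} S.~Bhattacharya, A.~Blokh, D.~Schleicher, \emph{Unicritical
laminations}, Fund. Math. \textbf{258} (2022), 25--63.

\bibitem{b1} A.~Blokh, L.~Oversteegen, N.~Selinger, V.~Timorin, S.~Vejandla,
\emph{Symmetric cubic laminations}, Conform. Geom. Dyn. \textbf{27} (2023),
264--293; arXiv:2201.11434. Numbering as quoted in the arXiv version of
\cite{b2}.

\bibitem{b2} A.~Blokh, L.~Oversteegen, N.~Selinger, V.~Timorin, S.~Vejandla,
\emph{Lavaurs algorithm for cubic symmetric polynomials}, Ergodic Theory
Dynam. Systems (2025), doi:10.1017/etds.2024.126; arXiv:2202.06734.

\bibitem{b3} A.~Blokh, L.~Oversteegen, N.~Selinger, V.~Timorin, S.~Vejandla,
\emph{Symmetric cubic polynomials}, Arnold Math. J. \textbf{12} (2026), no.~1;
arXiv:2305.07925.

\bibitem{bot} A.~Blokh, L.~Oversteegen, V.~Timorin, \emph{Root laminations of
arbitrary degree}, arXiv:2604.23607.

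\bibitem{dh} A.~Douady, J.~H.~Hubbard, \emph{\'Etude dynamique des polyn\^omes
complexes I, II}, Publ. Math. Orsay, 1984--1985.

\bibitem{ems} D.~Eberlein, S.~Mukherjee, D.~Schleicher, \emph{Rational
parameter rays of the Multibrot sets}, arXiv:1410.6729.

\bibitem{gm} L.~Goldberg, J.~Milnor, \emph{Fixed points of polynomial maps II.
Fixed point portraits}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993),
51--98.

\bibitem{lav} P.~Lavaurs, \emph{Une description combinatoire de l'involution
d\'efinie par $M$ sur les rationnels \`a d\'enominateur impair}, C. R. Acad.
Sci. Paris \textbf{303} (1986), 143--146.

\bibitem{mil1} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed.,
Princeton University Press, 2006.

\bibitem{mil2} J.~Milnor, \emph{Periodic orbits, external rays and the
Mandelbrot set: an expository account}, Ast\'erisque \textbf{261} (2000),
277--333.

\bibitem{sch} D.~Schleicher, \emph{Internal addresses in the Mandelbrot set
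and Galois groups of polynomials}, arXiv:math/9411238.

\bibitem{thu} W.~Thurston, \emph{On the geometry and dynamics of iterated
rational maps}, in: Complex Dynamics, A K Peters, 2009, 3--137.

\end{thebibliography}

\end{document}
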